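\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Rad}{Rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

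\begin{document}

\title{Uniform mean estimation without a distance oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartl and Mendelson showed that the means $\E u(f)$, for $f$ in a heavy-tailed class $F$, can be estimated uniformly at the Gaussian rate if the $L_2$ distances in $F$ are known in advance up to constants. We determine the price of not knowing them. With no such information, and with exponentially high probability,
\[
\sup_{f\in F}|\Psi(f)-\E u(f)|\le cR(F)\left(\frac{\E\sup_{f\in F}|G_f|}{\sqrt N}+r\right),
\]
where $r$ is the largest $L_1$ norm of a function in $\conv(F-F)$ that vanishes at the first $c'N$ sample points. No estimator can avoid this term in general. It can be dropped in natural cases, for example for every class of linear functionals on $\R^d$ when $N\gtrsim d$. Both bounds follow from one theorem, which also contains that of Bartl and Mendelson.

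When a Euclidean distance oracle is available, we show that their estimate can be attained without an admissible sequence, by a randomized procedure that uses $O(\log N)$ nearest point projections per run.
\end{abstract}

\maketitle

\section{Introduction}

A recurring task in high dimensional statistics is to estimate many means from a single sample. One is given a class $F$ of functions on a probability space $(\Omega,\mu)$, a function $u:\R\to\R$, and independent points $X_1,\dots,X_N$ with the unknown law $\mu$. The aim is to find a functional $\Psi(f)=\Psi(X_1,\dots,X_N,f)$ for which
\begin{equation}\label{eq:error}
\sup_{f\in F}|\Psi(f)-\E u(f)|
\end{equation}
is small with high probability.

The general robust estimators of Lugosi and Mendelson \cite{LMnorm}, Minsker \cite{Mi}, and Oliveira and Resende \cite{ORe} have the right dependence on the confidence level. Their guarantees, however, involve the expected supremum of an empirical process indexed by $u(F)$, and that can be far too large. For instance, let $X$ be the standard Gaussian vector in $\R^d$, $F=\{\inr{\cdot,t}:t\in S^{d-1}\}$ and $u(t)=|t|^p$. A single sample point contributes about $d^{p/2}/N$ to the empirical process, while the error one would like to have is $\sqrt{d/N}$.

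Bartl and Mendelson \cite{BM} overcame this by applying a scalar mean estimator to each link of a generic chain. Their bound on \eqref{eq:error} involves only the Gaussian process indexed by $F$, but their procedure needs more than the sample. It must be handed a \emph{distance oracle}, that is, a function $\rho$ satisfying
\begin{equation}\label{eq:oracle}
\kappa^{-1}\|f-h\|_{L_2}\le\rho(f,h)\le\kappa\|f-h\|_{L_2}\qquad\text{for all }f,h\in F\cup\{0\}.
\end{equation}
For linear functionals on $\R^d$, this amounts to knowing the covariance up to constants. The same hypothesis underlies the learning procedure of \cite{BM2}. In addition, one has to turn $\rho$ into an almost optimal admissible sequence, and how to do so in practice is left open in \cite{BM} for general classes.

Without an oracle, Gaussian rates are known in particular problems, such as covariance estimation in the operator norm \cite{AZ,ORi} and mean estimation in $\ell_p$ from a large enough sample \cite{ACHLZ}. There are also data-driven distance oracles (see \cite{Me} and \cite[Section 4.2]{LMsurvey}), but they work only above a scale determined by Rademacher averages, the very quantities one is trying to avoid.

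\begin{tcolorbox}
\begin{question}\label{qu:main}
What accuracy is possible in \eqref{eq:error} when no distance oracle is given? And when one is given, is it necessary to construct an admissible sequence?
\end{question}
\end{tcolorbox}

We answer both parts. The oracle can be removed at the cost of one additive term, and that term is sharp in the worst case. When the oracle is Euclidean, the admissible sequence can be replaced by a short random chain of projections.

\subsection{Assumptions and the main results}

Let $(G_f)$ be the centred Gaussian process with $\E G_fG_h=\E fh$, and put
\[
w(F)=\E\sup_{f\in F}|G_f|,\qquad d_F=\sup_{f\in F}\|f\|_{L_2}.
\]
We suppose throughout that $w(F)<\infty$. Note that $d_F\le\sqrt{\pi/2}\,w(F)$. Our standing assumption is the second of the two assumptions in \cite{BM}, except that $F$ need not be symmetric or centred.

\begin{assumption}\label{ass:main}
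\hfill
\begin{enumerate}[(a)]
\item There is $L\ge1$ such that $\|f-h\|_{L_4}\le L\|f-h\|_{L_2}$ for all $f,h\in F\cup\{0\}$.
\item We have $u(0)=0$ and $|u(s)-u(t)|\le v(|s|+|t|)|s-t|$ for all $s,t\in\R$, where $v:\R_+\to\R_+$ is nondecreasing and
\[
R(F)=\sup_{f\in F}\left(\E v^4(2|f|)\right)^{1/4}<\infty .
\]
\end{enumerate}
\end{assumption}

In place of an oracle, our procedure uses an object that it can choose for itself.

\begin{definition}\label{def:sketch}
A \emph{sketch} $\cS$ of $F$ of size $n\in\{1,2,\dots\}$ is a partition of $F$ into at most $e^n$ cells $F_a$, together with linear maps $P_a:\spn(F_a)\to\R^n$. Its \emph{radius} is
\[
r(\cS)=\max_a\,\sup\left\{\|h\|_{L_1}:\ h\in\conv(F_a-F_a),\ P_ah=0\right\}.
\]
\end{definition}

A sketch makes no reference to $\mu$. Its radius does depend on $\mu$, but the procedure is not told what it is.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
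For every $L\ge1$ there are constants $c_0,c_1$, depending only on $L$, with the following property. Let $\delta\in(0,1)$ and let $\cS$ be any sketch of $F$ of size at most $c_0N$. There is a procedure $\Psi$, depending only on $F,u,L,\delta$ and $\cS$, such that for every $\mu$ satisfying Assumption \ref{ass:main}, with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\sup_{f\in F}|\Psi(f)-\E u(f)|\le c_1R(F)\left(\frac{w(F)}{\sqrt N}+d_F\sqrt{\frac{\log(2/\delta)}{N}}+r(\cS)\right).
\end{equation}
\end{theorem}
\end{tcolorbox}

An oracle as in \eqref{eq:oracle} produces a sketch of size $n$ and radius $O(\kappa^2w(F)/\sqrt n)$; see Lemma \ref{lem:oracle}. Therefore Theorem \ref{thm:main} contains the main theorem of \cite{BM}. The gain is that other sketches are free. The most natural one has a single cell and evaluates a function at $n$ sample points. Its radius is
\[
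r_n=\sup\left\{\|h\|_{L_1}:\ h\in\conv(F-F),\ h(X_1)=\dots=h(X_n)=0\right\},
\]
a version of the radius of random information studied in approximation theory \cite{HKNPU}. To compare it with a more familiar quantity, let $(\eps_i)$ be independent random signs and set $\Rad_n(F)=\E\sup_{f\in F}|n^{-1/2}\sum_{i\le n}\eps_if(X_i)|$.

\begin{corollary}\label{cor:free}
Under Assumption \ref{ass:main}, and after increasing $c_1(L)$, each of the following bounds is achieved with probability at least $1-\delta$ by a procedure that depends only on $F,u,L$ and $\delta$.
\begin{enumerate}[(1)]
\item For arbitrary $F$: the bound \eqref{eq:main} with $r_n$ in place of $r(\cS)$, where $n=\lfloor c_0N/2\rfloor$. Moreover, if $n\geq 1$ then with probability at least $1-\delta$,
\begin{equation}\label{eq:rad}
r_n\lesssim\frac{\Rad_n(F)+d_F\sqrt{\log(2/\delta)}}{\sqrt n}.
\end{equation}
\item If, for an integer $1\le n\le c_0N$, the class $F$ is covered by at most $e^n$ linear spaces of dimension at most $n$: the bound \eqref{eq:main} without its last term.
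\item If $F=\{\inr{\cdot,t}:\|t\|_q\le1\}$ on $\R^d$, with $4/3\le q\le\infty$ and $d$ arbitrary: the bound \eqref{eq:main} without its last term.
\end{enumerate}
\end{corollary}

The average in \eqref{eq:rad} is taken over $F$, not over $u(F)$. Even so, \eqref{eq:rad} can be very wasteful; see Remark \ref{rem:gap}.

\begin{example}
Let $X$ be a centred random vector in $\R^d$ whose covariance $\Sigma$ is completely unknown, and let $G\sim N(0,\Sigma)$. Fix $p\ge2$ and suppose that $\|\inr{X,t}\|_{L_{4(p-1)}}\le L\|\inr{X,t}\|_{L_2}$ for every $t$. For a bounded set $T\subset\R^d$ put $\sigma_T^2=\sup_{t\in T}\inr{\Sigma t,t}$. Taking $v(t)=pt^{p-1}$, we obtain that with probability at least $1-\delta$,
\[
\sup_{t\in T}\big|\Psi(t)-\E|\inr{X,t}|^p\big|\lesssim_{p,L}\sigma_T^{p-1}\cdot\frac{\E\sup_{t\in T}|\inr{G,t}|+\sigma_T\sqrt{\log(2/\delta)}}{\sqrt N}.
\]
This holds for every $T$ if $N\ge c(L)d$; for every set of $s$-sparse vectors if $N\ge c(L)s\log(ed/s)$; and for the unit ball of $\ell_q^d$, $q\ge4/3$, whatever $d$ and $N$ are.
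\end{example}

One might suspect that $r_n$ is an artefact of the proof. The next result shows that it is needed, at every scale between $N^{-1/2}$ and $1$.

\begin{theorem}\label{thm:lower}
Let $u(t)=t^2$ and $v(t)=t$. For every $N\ge1$ and $\alpha\in(0,1]$ there are a finite symmetric class $F$ of linear functionals and symmetric measures $\mu_0,\dots,\mu_d$ with the following properties.
\begin{enumerate}[(1)]
\item Each $\mu_j$ satisfies Assumption \ref{ass:main} with $L=3^{1/4}$. Under each $\mu_j$, the parameters $R(F)$, $d_F$ and $w(F)$ are bounded by an absolute constant, and $r_n\le4\alpha$ almost surely for all $n\ge1$.
\item For every procedure $\Psi$ there is some $j$ for which \eqref{eq:error} is at least $\alpha$ with $\mu_j^{\otimes N}$-probability at least $2/5$.
\end{enumerate}
\end{theorem}

In particular, the theorem of \cite{BM} becomes false if \eqref{eq:oracle} is simply deleted.

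We turn to the second part of Question \ref{qu:main}. Let $T\subset\R^d$ be compact, with $0\in T$ and $d_T=\max_{t\in T}\|t\|_2>0$. Put $w(T)=\E\max_{t\in T}\inr{g,t}$ for a standard Gaussian vector $g$, and let $\Pi(y)$ be a (measurably chosen) nearest point to $y$ in $T$. Here we also allow adversarial corruption.

\begin{tcolorbox}
\begin{theorem}\label{thm:fast}
Let $F=\{f_t:t\in T\}$ satisfy Assumption \ref{ass:main}(b), and suppose that $f_0=0$ and $\|f_s-f_t\|_{L_4}\le\Lambda\|s-t\|_2$ for all $s,t\in T$. For $N\ge2$, $\delta\in(0,1)$, $\eta\in[0,1]$ and a suitable absolute constant $c$, set
\[
\mathcal E=c\Lambda R(F)\left(\frac{w(T)}{\sqrt N}+d_T\sqrt{\frac{\log(2/\delta)}{N}}+d_T\sqrt\eta\right).
\]
There is an explicit randomized estimator $\Phi(t)$, one run of which uses at most $\lceil\log_2N\rceil$ calls to $\Pi$ and as many scalar medians of means, with the following property. With probability at least $1-\delta$ over the sample, for every modification of at most $\eta N$ sample points and every $t\in T$,
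\[
\PP_g\big(|\Phi(t)-\E u(f_t)|\le\mathcal E\big)\ge3/4,
\]
where $\PP_g$ refers to the internal randomness of $\Phi$. In particular, on the same event the $\PP_g$-median $\Psi(t)$ of $\Phi(t)$ satisfies $\sup_{t\in T}|\Psi(t)-\E u(f_t)|\le\mathcal E$.
\end{theorem}
\end{tcolorbox}

Suppose that Assumption \ref{ass:main} holds and that the oracle in \eqref{eq:oracle} is given by a positive definite matrix. After a linear change of variables, $\rho(f_s,f_t)=\|s-t\|_2$. Then one may take $\Lambda=L\kappa$, while $d_T\le\kappa d_F$ and, by the Sudakov--Fernique inequality, $w(T)\le\kappa w(F)$. Thus $\mathcal E$ is of the order of the error in \cite{BM}, corruption included, and it is attained in polynomial time whenever one can project onto $T$ (see Remark \ref{rem:fixed}). By comparison, the general algorithm of \cite{BDOS} for constructing majorizing measures takes time polynomial in the cardinality of $T$.

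\begin{remark}
The two improvements are separate. The procedure in Theorem \ref{thm:main} is not efficient, it uses the value of $L$, and we analyse it only for uncorrupted samples. The one in Theorem \ref{thm:fast} does not use $\Lambda$, $R(F)$ or $w(T)$, but it needs the Euclidean structure.
\end{remark}

\noindent\emph{Notation:} The letter $c$ denotes positive absolute constants whose value may vary. We write $x\lesssim y$ for $x\le cy$, and add a subscript if the constant depends on a parameter. Elements of $F$ are functions, not equivalence classes. As in \cite{BM}, we put aside questions of measurability.

\section{Preliminaries}

Since $v(|f|+|h|)\le v(2|f|)+v(2|h|)$, the Cauchy--Schwarz inequality gives, as in \cite{BM},
\begin{equation}\label{eq:lip}
\|u(f)-u(h)\|_{L_2}\le2R(F)\|f-h\|_{L_4}\qquad\text{for }f,h\in F\cup\{0\}.
\end{equation}
In particular, under Assumption \ref{ass:main} the estimator $\Psi=0$ has error at most $2LR(F)d_F$. It satisfies \eqref{eq:main}, without the last term, whenever $N\lesssim_L\log(2/\delta)$. We may therefore disregard that range in Theorem \ref{thm:main} and in its consequences.

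\subsection{The median of means}
For an integer $1\le k\le N/64$, fix $64k$ disjoint blocks of indices, each of cardinality $\lfloor N/(64k)\rfloor\ge N/(128k)$. For $h\in L_2$, let $\psi_k(h)$ be a median of the empirical means of $h$ on the blocks. Call $h$ \emph{$k$-regular} if fewer than $16k$ of these means differ from $\E h$ by more than $46\|h\|_{L_2}\sqrt{k/N}$. The following is standard (see \cite{LMsurvey}).

\begin{lemma}\label{lem:mom}
A fixed $h\in L_2$ is $k$-regular with probability at least $1-e^{-4k}$. If $h$ is $k$-regular then
\[
|\psi_k(h)-\E h|\le46\|h\|_{L_2}\sqrt{k/N},
\]
even if $\psi_k$ is computed after at most $16k$ sample points have been changed.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, each block violates the bound with probability at most $1/16$. By Hoeffding's inequality, a quarter or more of the blocks do so with probability at most $\exp(-2\cdot64k\cdot(3/16)^2)\le e^{-4k}$. If $h$ is $k$-regular, then more than half of the blocks still satisfy the bound after the change.
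\end{proof}

\subsection{Gaussian processes}
We use two classical facts, both of which can be found in \cite{Ta}. Let $H\subset L_2$.

\emph{Sudakov's inequality:} for every $n\ge1$, $H$ can be partitioned into at most $e^n$ sets of $L_2$-diameter at most $cw(H)/\sqrt n$.

\emph{The majorizing measures theorem:} there are maps $\pi_s:H\to H$ with $|\pi_s(H)|\le2^{2^s}$ and
\[
\sup_{h\in H}\sum_{s\ge0}2^{s/2}\|h-\pi_sh\|_{L_2}\le cw(H).
\]

\section{Proof of Theorem \ref{thm:main}}

If $0\notin F$, add it to $F$ as a cell of its own. None of the parameters changes, and there are now at most $2e^n$ cells. Write $r=r(\cS)$ and set
\[
\theta=\frac1{16L^4},\qquad c_2=\frac{\theta}{72},\qquad\tau=r+\frac{w(F)}{\sqrt n}.
\]
The main step is to show that all distances in $F$ can be learned down to the scale $\tau$.

\begin{proposition}\label{prop:dist}
Let $\cS$ be a sketch of size $n\le c_2N$. There is a function $\hat\rho:F\times F\to\R_+$, determined by $\cS$, $L$ and the sample, such that with probability at least $1-e^{-c_2N}$, for all $f,h\in F$,
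\begin{equation}\label{eq:dist}
\hat\rho(f,h)\lesssim_L\|f-h\|_{L_2}+\tau\qquad\text{and}\qquad\|f-h\|_{L_2}\lesssim_L\hat\rho(f,h)+\tau.
\end{equation}
\end{proposition}

The obstacle is that in a large heavy-tailed class, some of the functions $f-h$ may be badly misrepresented by the sample. We therefore do not test $f-h$ itself. Up to a small error, we write it in many ways as a difference of two functions taken from fixed families with at most $2n$ parameters. The sample misrepresents only a tiny volume of parameters, so some of these decompositions are judged correctly. Random shifts are used in a similar way in the self-correction of linear functions by Blum, Luby and Rubinfeld \cite{BLR}.

\subsection{Parametrizing a cell}
Denote Lebesgue measure on $\R^m$ by $|\cdot|$; for $m=0$ this is the unit mass.

\begin{lemma}\label{lem:cell}
For each cell $F_a$ there are an integer $m\le n$, a bounded convex symmetric set $K_a\subset\R^m$ with nonempty interior, a function $f_a\in F_a$, a map $y_a:F_a\to K_a$, and a Borel map $A_a$ from $\R^m$ to a finite dimensional subspace of $\spn(F_a)$. None of them depends on $\mu$, and they satisfy:
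\begin{enumerate}[(i)]
\item $\|f-f_a-A_a(y_a(f)+z)+A_a(z)\|_{L_1}\le7r$ for all $f\in F_a$ and $z\in K_a$;
\item $|\{z\in K_a:\|A_a(z)\|_{L_1}\le c\tau\}|\ge(2e)^{-n}|K_a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\conv(F_a-F_a)$, a convex symmetric set, and let $P$ be the restriction of $P_a$ to $\spn(D)$. By the definition of $r$,
\begin{equation}\label{eq:kernel}
h\in tD\ \text{ and }\ Ph=0\quad\Longrightarrow\quad\|h\|_{L_1}\le tr\qquad(t>0).
\end{equation}

We first reduce to the case in which $PD$ is bounded. The gauge of $PD$ is a seminorm on the range of $P$; let $E_0$ be its null space. Suppose that $h\in D$ and $Ph\in E_0$. For every $\eps>0$ there is $h'\in\eps D$ with $Ph'=Ph$, and applying \eqref{eq:kernel} to $h-h'$ gives $\|h\|_{L_1}\le(1+\eps)r+2\eps d_F$. Hence $\|h\|_{L_1}\le r$, and \eqref{eq:kernel} remains true when $P$ is composed with the quotient map by $E_0$. After this replacement, $P$ maps onto $\R^m$ for some $m\le n$, and $K_a=PD$ is bounded and has nonempty interior.

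Choose $h_1,\dots,h_k\in D$ with $K_a\subset2\conv\{\pm Ph_i:i\le k\}$. For $y\in\R^m$, let $\omega(y)\in\R^k$ be the solution of $\sum_i\omega_iPh_i=y$ of least $\ell_1$ norm, with ties broken by the $\ell_2$ norm. Put $A_a(y)=\sum_i\omega_i(y)h_i$. Then
\[
PA_a(y)=y\qquad\text{and}\qquad A_a(tK_a)\subset2tD\quad\text{for }t>0.
\]
Fix any $f_a\in F_a$ and set $y_a(f)=P(f-f_a)$. The function in (i) belongs to $D+4D+2D=7D$ and to the kernel of $P$, so (i) follows from \eqref{eq:kernel}.

As for (ii), $w(D)\le2w(F)$, and so by Sudakov's inequality $D$ splits into at most $e^n$ sets of $L_2$-diameter at most $\eps=cw(F)/\sqrt n$. Let
\[
S=P\big(\{h\in D:\|h\|_{L_2}\le\eps\}\big)\subset K_a .
\]
If $h$ and $h'$ lie in the same set, then $P((h-h')/2)\in S$. Thus $K_a$ is covered by at most $e^n$ translates of the convex set $2S$, and $|S|\ge(2e)^{-n}|K_a|$. Finally, let $z=Ph$ with $h\in D$ and $\|h\|_{L_2}\le\eps$. Then $A_a(z)-h\in3D\cap\ker P$, and $\|A_a(z)\|_{L_1}\le\eps+3r$.
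\end{proof}

\subsection{Learning the distances}
For $h\in L_1$, consider the empirical quantile
\[
\hat q(h)=\min\big\{t\ge0:\ \#\{i\le N:|h(X_i)|>t\}\le\theta N\big\}.
\]
Call $h$ \emph{well sampled} if
\[
\hat q(h)\le\frac2\theta\|h\|_{L_1}\qquad\text{and}\qquad\mu\big(|h|>\hat q(h)\big)\le2\theta.
\]
The next lemma needs no norm equivalence. That matters, because it will be applied to functions outside $F-F$.

\begin{lemma}\label{lem:quantile}
A fixed $h\in L_1$ is well sampled with probability at least $1-2e^{-\theta N/6}$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\mu(|h|>2\|h\|_{L_1}/\theta)\le\theta/2$. Chernoff's bound shows that the first condition fails with probability at most $e^{-\theta N/6}$.

Let $t^*=\min\{t\ge0:\mu(|h|>t)\le2\theta\}$. The second condition can fail only if $\hat q(h)<t^*$. In that case $t^*>0$, so $\mu(|h|\ge t^*)\ge2\theta$, and yet at most $\theta N$ sample points satisfy $|h(X_i)|\ge t^*$. By Chernoff's bound, this has probability at most $e^{-\theta N/4}$.
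\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dist}]
Fix an ordered pair of cells $F_a,F_b$, possibly equal. Let $K=K_a\times K_b$, and let $\nu$ be Lebesgue measure on the ambient space, normalized by $\nu(K)=1$. Note that $\nu(2K)\le4^n$. Put
\[
h_0=f_a-f_b,\qquad A(z)=A_a(z')-A_b(z'')\ \text{ for }z=(z',z''),\qquad\beta=(2e)^{-2n}.
\]
Given $f\in F_a$ and $h\in F_b$, let $y=(y_a(f),y_b(h))\in K$. By Lemma \ref{lem:cell},
\begin{equation}\label{eq:decomp}
\big\|(f-h)-\big(h_0+A(y+z)\big)+A(z)\big\|_{L_1}\le14r\qquad\text{for every }z\in K,
\end{equation}
and, for a suitable $c$, the set $S=\{z\in K:\|A(z)\|_{L_1}\le c\tau\}$ satisfies $\nu(S)\ge\beta$. Define
\[
Z_t=\big\{z\in K:\ \hat q(A(z))\le t\ \text{ and }\ \hat q\big(h_0+A(y+z)\big)\le t\big\}
\]
and
\[
\hat\rho(f,h)=\inf\{t\ge0:\ \nu(Z_t)\ge\beta/2\}.
\]

\emph{Step 1: the good event.} Consider the random sets
\begin{align*}
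B_1&=\{z\in K:\ A(z)\text{ is not well sampled}\},\\
B_2&=\{z\in2K:\ h_0+A(z)\text{ is not well sampled}\}.
\end{align*}
They depend on the pair of cells, but not on $f$ and $h$. By Lemma \ref{lem:quantile} and Fubini's theorem, $\E(\nu(B_1)+\nu(B_2))\le4\cdot4^ne^{-\theta N/6}$. There are at most $4e^{2n}$ pairs of cells. By Markov's inequality and the union bound,
\begin{equation}\label{eq:good}
\nu(B_1)+\nu(B_2)<\beta/2\qquad\text{for every pair of cells},
\end{equation}
except on an event of probability at most
\[
32(16e^4)^ne^{-\theta N/6}\le e^{11n-\theta N/6}\le e^{-c_2N}.
\]
Suppose that \eqref{eq:good} holds, and fix $f$ and $h$. By translation invariance, $B=B_1\cup(B_2-y)$ satisfies $\nu(B)<\beta/2$. For $z\in K\setminus B$ we have $y+z\in 2K$, so both $A(z)$ and $h_0+A(y+z)$ are well sampled.

\emph{Step 2: the first inequality.} Let $z\in S\setminus B$. By \eqref{eq:decomp}, both functions have $L_1$ norm at most $\|f-h\|_{L_2}+c\tau+14r$. Hence $z\in Z_t$ for
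\[
t=\frac2\theta\big(\|f-h\|_{L_2}+c\tau+14r\big).
\]
Since $\nu(S\setminus B)\ge\beta/2$, it follows that $\hat\rho(f,h)\le t$.

\emph{Step 3: the second inequality.} Let $t>\hat\rho(f,h)$. Then $\nu(Z_t)\ge\beta/2$, so there is some $z\in Z_t\setminus B$. Each of $|A(z)|$ and $|h_0+A(y+z)|$ exceeds $t$ on a set of $\mu$-measure at most $2\theta$. The function in \eqref{eq:decomp} exceeds $14r/\theta$ in absolute value on a set of measure at most $\theta$. Therefore
\[
\mu\big(|f-h|>2t+14r/\theta\big)\le5\theta .
\]
On the other hand, Assumption \ref{ass:main}(a) and the Paley--Zygmund inequality give
\[
\mu\left(|f-h|\ge\tfrac12\|f-h\|_{L_2}\right)\ge\frac{9}{16L^4}=9\theta .
\]
Thus $\|f-h\|_{L_2}\le4t+28r/\theta$, and it remains to let $t\downarrow\hat\rho(f,h)$.
\end{proof}

\subsection{Chaining with the learned distances}
We now use the chaining estimator of \cite{BM}. The additive error in \eqref{eq:dist} does no harm, because the chain is stopped when $2^s$ is proportional to $N$.

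Let $c_0=\min\{c_2/3,1/400\}$, and recall that we may assume $\log(2/\delta)\le c_0N$. A sketch of a given size is also a sketch of any larger size, so we may take $n=\lfloor c_0N\rfloor\ge c_0N/2$. Then $\tau\lesssim_Lr+w(F)/\sqrt N$. Take two disjoint parts of the sample, each with $M=\lfloor N/2\rfloor\ge N/3$ points, and construct $\hat\rho$ from the first one. Since $c_0N\le c_2M$, the estimates \eqref{eq:dist} hold with probability at least $1-\delta/2$. Fix a realization of the first part for which they do.

Let $s_0\ge0$ be the smallest integer with $2^{s_0}\ge\log(2/\delta)$, and let $s_1$ be the largest integer with $2^{s_1}\le M/64$. As $2^{s_0}\le2\log(2/\delta)\le M/64$, we have $s_0\le s_1$. For a sequence $\pi=(\pi_s)_{s=s_0}^{s_1}$ of maps $\pi_s:F\to F$ with $|\pi_s(F)|\le2^{2^s}$, and for $\rho:F\times F\to\R_+$, put
\[
\Gamma(\pi,\rho)=\sup_{f\in F}\sum_{s=s_0}^{s_1}2^{s/2}\rho(f,\pi_sf).
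\]
The procedure selects a sequence satisfying $\Gamma(\pi,\hat\rho)\le\inf_{\pi'}\Gamma(\pi',\hat\rho)+\sup\hat\rho$. Note that $\sup\hat\rho\lesssim_Ld_F+\tau$ and $\sum_{s\le s_1}2^{s/2}\lesssim\sqrt N$. Compare $\pi$ with the sequence given by the majorizing measures theorem, using both inequalities in \eqref{eq:dist}. This yields
\begin{equation}\label{eq:gamma}
\Gamma(\pi,\|\cdot\|_{L_2})\lesssim_L\Gamma(\pi,\hat\rho)+\sqrt N\tau\lesssim_Lw(F)+\sqrt N\tau\lesssim_Lw(F)+\sqrt Nr.
\end{equation}

Set $\pi_{s_0-1}f=0$. Computing the medians of means from the second part of the sample, define
\[
\Psi(f)=\sum_{s=s_0}^{s_1}\psi_{2^s}\big(u(\pi_sf)-u(\pi_{s-1}f)\big).
\]
As $f$ ranges over $F$, at most $\exp(2^{s+1})$ functions appear at level $s$, and they do not depend on the second part. By Lemma \ref{lem:mom}, for every $s$ all of them are $2^s$-regular, except with probability
\[
\sum_{s\ge s_0}\exp(-2^{s+1})\le2\exp(-2^{s_0+1})\le\delta/2.
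\]
Their means telescope to $\E u(\pi_{s_1}f)$. Hence, by \eqref{eq:lip} and Assumption \ref{ass:main}(a), for every $f\in F$,
\begin{align*}
|\Psi(f)-\E u(f)|&\lesssim_LR(F)\left(\frac1{\sqrt N}\sum_{s=s_0}^{s_1}2^{s/2}\|\pi_sf-\pi_{s-1}f\|_{L_2}+\|f-\pi_{s_1}f\|_{L_2}\right)\\
&\lesssim\frac{R(F)}{\sqrt N}\left(2^{s_0/2}d_F+\Gamma(\pi,\|\cdot\|_{L_2})\right),
\end{align*}
where we used that $2^{s_1}\gtrsim N$. Together with \eqref{eq:gamma}, this proves Theorem \ref{thm:main}. \qed

\section{Sketches with a small radius}

\subsection{Sketches that need no prior information}

\begin{proof}[Proof of Corollary \ref{cor:free}]
(1) We may assume that $n\ge1$. Condition on $X_1,\dots,X_n$, and apply Theorem \ref{thm:main} to the last $\lceil N/2\rceil$ sample points, with the single cell $F$ and the map $Ph=(h(X_i))_{i\le n}$.

To prove \eqref{eq:rad}, assume that $d_F>0$. Put $x=\log(2/\delta)$, $b=d_F\sqrt{n/x}$ and $\phi(t)=\min\{|t|,b\}$. Every $h\in D=\conv(F-F)$ satisfies $\|h\|_{L_2}\le2d_F$, and so $\|h\|_{L_1}\le\E\phi(h)+4d_F^2/b$. Consequently,
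\[
r_n\le V+4d_F\sqrt{x/n},\qquad\text{where}\quad V=\sup_{h\in D}\left|\frac1n\sum_{i=1}^n\phi(h(X_i))-\E\phi(h)\right|.
\]
Symmetrization and contraction give $\E V\lesssim\Rad_n(D)/\sqrt n\le2\Rad_n(F)/\sqrt n$. The functions $\phi(h)$ are bounded by $b$ and have variance at most $4d_F^2$. For such a class, Talagrand's concentration inequality (see \cite[Chapter 12]{BLM}) states that with probability at least $1-e^{-x}$,
\[
V\le2\E V+c\left(d_F\sqrt{x/n}+bx/n\right).
\]
This is \eqref{eq:rad}.

(2) Partition $F$ so that each cell lies in one of the given spaces, and take every $P_a$ to be injective. The radius of this sketch is $0$.

(3) Let $p\in[1,4]$ be the conjugate index of $q$. Put $\sigma_j=\|\inr{X,e_j}\|_{L_2}$ and $W=n^{-1/2}\sum_{i\le n}\eps_iX_i$. Then $\E W_j^4\le3L^4\sigma_j^4$, so by Jensen's inequality
\[
\Rad_n(F)=\E\|W\|_p\le\Big(\sum_j\|W_j\|_{L_4}^p\Big)^{1/p}\le3^{1/4}L\|\sigma\|_p .
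\]
If $G$ is the centred Gaussian vector with the same second moments as $X$, then
\[
w(F)=\E\|G\|_p\ge\big\|(\E|G_j|)_j\big\|_p=\sqrt{2/\pi}\,\|\sigma\|_p .
\]
Thus $\Rad_n(F)\lesssim Lw(F)$, and the claim follows from (1), applied with $\delta/2$.
\end{proof}

\subsection{Sketches that come from an oracle}

\begin{lemma}\label{lem:oracle}
Let $\kappa\ge1$ and $\eps\ge0$, and let $\rho:F\times F\to\R_+$ satisfy
\[
\kappa^{-1}\|f-h\|_{L_1}-\eps\le\rho(f,h)\le\kappa\|f-h\|_{L_2}+\eps\qquad\text{for all }f,h\in F.
\]
For every $n\geq 1$, one can choose from $\rho$ alone a sketch of size $n$ with
\[
r(\cS)\le c\kappa^2\frac{w(F)}{\sqrt n}+3\kappa\eps.
\]
\end{lemma}

\begin{proof}
Define the cost of a partition as the supremum of $\rho(f,h)$ over pairs that share a cell. Among the partitions into at most $e^n$ cells, choose one whose cost is within $n^{-1/2}\sup\rho$ of the infimum, and take $P_a=0$. By Sudakov's inequality, and since $\sup\rho\le2\kappa d_F+\eps$, the cost is at most $c\kappa w(F)/\sqrt n+2\eps$. This gives the required bound on the $L_1$ norm on each $F_a-F_a$, and hence on its convex hull.
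\end{proof}

With $\eps=0$ and $n=\lfloor c_0N\rfloor$, Lemma \ref{lem:oracle} and Theorem \ref{thm:main} give the main theorem of \cite{BM}.

\begin{remark}
The lemma also yields a converse to Theorem \ref{thm:main}. Let $F$ be convex and symmetric, and let $u(t)=|t|$ and $v=1$. If \emph{any} procedure $\Psi$ has error at most $\eps$, then $\rho(f,h)=2|\Psi((f-h)/2)|$ produces a sketch of radius at most $cw(F)/\sqrt n+6\eps$. Hence, in this problem, the Gaussian rate is attainable over a family of measures satisfying Assumption \ref{ass:main} exactly when the data can produce a sketch whose radius is of the same order.
\end{remark}

\section{The radius cannot be dropped}

We hide a coordinate with a large variance among many heavy-tailed coordinates with small variances, some of which imitate it on the whole sample. Related obstructions appear in the lower bounds for the local Glivenko--Cantelli problem in \cite{CKW}, and in the recent counterexamples to Gaussian width bounds for restricted eigenvalues \cite{FXZT,Zh}.

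\begin{proof}[Proof of Theorem \ref{thm:lower}]
Set $\eps=1/(2N)$, $p=(\eps^4/2)^N$ and $d=\lceil9/p\rceil$. Let $\xi$ be a symmetric random variable with $|\xi|=1$ with probability $\eps^4$, and $|\xi|=\eps$ otherwise. Then $\eps^2\le\E\xi^2\le2\eps^2$ and $\E\xi^4\le2\eps^4$. Let $\xi_1,\dots,\xi_d$ be independent copies of $\xi$, let $\sigma$ be an independent random sign, and let $\mu_0$ be the law of
\[
X=(\sigma,\sigma\xi_1,\dots,\sigma\xi_d)\in\R^{d+1}.
\]
For $1\le j\le d$, define $\mu_j$ by replacing $\xi_j$ with the constant $1$. Put $f_j(x)=x_0+\alpha x_j$ and $F=\{\pm f_j:1\le j\le d\}$.

(1) Under each of these measures, $|\inr{X,t}|$ is distributed as the absolute value of a sum of independent symmetric variables, each with kurtosis at most $2$. Hence $\E\inr{X,t}^4\le3(\E\inr{X,t}^2)^2$ for every $t\in\R^{d+1}$. Since $|f_j|\le2$ almost surely, $d_F\le2$ and $R(F)\le4$. All coordinates have variance at most $1$, and all but two have variance at most $2\eps^2$. Thus
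\[
w(F)\lesssim1+\eps\sqrt{\log(2d)}\lesssim1+\eps\sqrt{N\log(2N)}\lesssim1 .
\]
Any $h\in\conv(F-F)$ has the form $h=b_0x_0+\alpha\sum_{j\ge1}b_jx_j$ with $\sum_{j\ge1}|b_j|\le2$. If $h(X_1)=0$ then $|b_0|\le2\alpha$, and so $\|h\|_{L_1}\le4\alpha$.

(2) Let $I_j$ be the indicator of the event that $x_j=x_0$ at all $N$ sample points. The density of $\mu_j^{\otimes N}$ with respect to $\mu_0^{\otimes N}$ is $I_j/p$. Under $\mu_0^{\otimes N}$ these densities are independent, with mean $1$ and variance at most $1/p$. Therefore the total variation distance between $\mu_0^{\otimes N}$ and $\bar\mu=\frac1d\sum_{j=1}^d\mu_j^{\otimes N}$ is at most $\frac12(dp)^{-1/2}\le\frac16$.

Given $\Psi$, let $\mathcal A$ be the event that $|\Psi(f_j)-\E_{\mu_0}f_j^2|<\alpha$ for all $j$. Under $\mu_0$, the error is at least $\alpha$ outside $\mathcal A$. Since $\E_{\mu_0}f_j^2\le1+\alpha^2$ and $\E_{\mu_j}f_j^2=(1+\alpha)^2$, the error under $\mu_j$ is at least $\alpha$ on $\mathcal A$. Finally, $\mu_0^{\otimes N}(\mathcal A^c)+\bar\mu(\mathcal A)\ge5/6$, so for one of the $d+1$ measures the error is at least $\alpha$ with probability at least $5/12$.
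\end{proof}

\begin{remark}\label{rem:gap}
The same variables show that $r_n$ can be much smaller than \eqref{eq:rad} suggests. Let $\zeta$ be uniform on $\{0,1\}$ and independent of the rest. Let $F$ consist of the coordinate functionals of $(\sigma,\zeta\xi_1,\dots,\zeta\xi_d)$ and their negatives. As above, $L$ and $w(F)$ are bounded by absolute constants, and $d_F=1$. Let $n\le N$. With probability at least $1-e^{-9}$, some $\xi_j$ agrees with the signs $(\eps_i)_{i\le n}$ on the sample, and so $\Rad_n(F)/\sqrt n\gtrsim1$. On the other hand, with probability $1-2^{-n}$ we have $\zeta=0$ at one of the first $n$ points. A function in $\conv(F-F)$ that vanishes there does not involve $\sigma$, and thus $r_n\le2\|\zeta\xi\|_{L_1}\le1/N$. For this class the Rademacher average gives an error of constant order, while Corollary \ref{cor:free}(1) gives the Gaussian rate.
\end{remark}

\section{Computation: chaining along random projections}

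Here we prove Theorem \ref{thm:fast}. The chain that leads to $t$ is obtained by adding less and less Gaussian noise to $t$ and projecting back onto $T$. The union bound over links is replaced by a change of measure, and the number of blocks used for each link is read off from a likelihood ratio.

Changes of measure of this kind were combined with chaining by Audibert and Bousquet \cite{AB}, and were used for heavy-tailed mean estimation by Catoni and Giulini \cite{CG}. Chains built from noisy channels appear in \cite{ZTL}, and chains built from penalized minimizers in \cite{vH}. The geometric input, Lemma \ref{lem:area}, is a dyadic form of an identity of Pathak and Zhivotovskiy \cite[Theorem 2.2]{PZ}; such an identity is also the basis of Zadik's proof of the majorizing measures theorem \cite{Za}.

\subsection{The procedure}
Set
\[
J=\lceil\log_2N\rceil,\qquad k_0=\lceil\log(2/\delta)+\eta N\rceil+2,\qquad\lambda_j=2^j\sqrt{k_0}/d_T .
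\]
Given $t\in T$, draw independent standard Gaussian vectors $g_1,\dots,g_J$. Put $t_0=0$, and for $1\le j\le J$ let
\[
Y_j=t+g_j/\lambda_j,\qquad t_j=\Pi(Y_j),
\]
\[
\ell_j=\sum_{i=1}^j\frac{\lambda_i^2}{2}\left(\|Y_i-t_{i-1}\|_2^2-\|Y_i-t\|_2^2\right),\qquad k_j=k_0+j+\lceil\max\{\ell_j,0\}\rceil .
\]
Let $j^*$ be the largest $j\le J$ for which $k_1,\dots,k_j\le N/64$, with $j^*=0$ if $k_1>N/64$. The output, computed from the possibly corrupted sample, is
\[
\Phi(t)=\sum_{j=1}^{j^*}\psi_{k_j}\big(u(f_{t_j})-u(f_{t_{j-1}})\big).
\]

\subsection{The length of the chain}
Put $e_j=\|t-t_j\|_2$. In this subsection, expectations are taken with respect to the Gaussian vectors.

\begin{lemma}\label{lem:area}
For every $t\in T$, $\sum_{j=1}^J\lambda_j\E e_j^2\le4w(T)$.
\end{lemma}

\begin{proof}
For $\lambda>0$ let
\[
\varphi(\lambda)=\E\max_{s\in T}\left(\inr{g,s-t}-\frac\lambda2\|s-t\|_2^2\right),
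\]
and note that $0\le\varphi(\lambda)\le w(T)$. When $g=g_j$ and $\lambda=\lambda_j$, the maximum is attained at $s=t_j$. Using the same point for $\lambda_{j-1}=\lambda_j/2$ gives $\varphi(\lambda_{j-1})\ge\varphi(\lambda_j)+\frac{\lambda_j}4\E e_j^2$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:length}
Let $W=\sum_{j=1}^J(e_{j-1}+e_j)\sqrt{k_j}+\sqrt Ne_J$. For every $t\in T$,
\[
\E W\lesssim w(T)+d_T\sqrt{k_0}.
\]
\end{lemma}

\begin{proof}
Since $e_0\le d_T$, Lemma \ref{lem:area} implies that
\[
U:=\sum_{j=1}^J\lambda_j\E e_{j-1}^2\le2d_T\sqrt{k_0}+8w(T).
\]
Expanding the squares,
\[
\ell_j=\sum_{i\le j}\left(\tfrac12\lambda_i^2e_{i-1}^2+\lambda_i\inr{g_i,t-t_{i-1}}\right).
\]
As $g_i$ is independent of $t_{i-1}$, we have $\E|\lambda_i\inr{g_i,t-t_{i-1}}|\le\frac12(1+\lambda_i^2\E e_{i-1}^2)$. Hence
\[
\E k_j\le k_0+3j+\sum_{i\le j}\lambda_i^2\E e_{i-1}^2.
\]
Using that $\sum_{j\ge i}\lambda_j^{-1}\le2\lambda_i^{-1}$ and $k_0\ge3$,
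\[
\sum_{j=1}^J\frac{\E k_j}{\lambda_j}\le3d_T\sqrt{k_0}+2U .
\]
The sum in $W$ is now controlled by the inequality
\[
(e_{j-1}+e_j)\sqrt{k_j}\le\lambda_j(e_{j-1}^2+e_j^2)+\frac{k_j}{2\lambda_j}.
\]
Finally, $\lambda_J\ge N/d_T$, so Lemma \ref{lem:area} gives $\sqrt N\,\E e_J\le2\sqrt{w(T)d_T}\le w(T)+d_T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fast}}
Let $Q_t$ be the law of the path $(Y_1,\dots,Y_J)$. Let $Q$ be the law under which, given the earlier coordinates, $Y_j$ is Gaussian with mean $t_{j-1}$ and covariance $\lambda_j^{-2}\mathrm{Id}$; as before, $t_0=0$ and $t_j=\Pi(Y_j)$. The measure $Q$ depends neither on $t$ nor on the sample. On the $\sigma$-algebra generated by $Y_1,\dots,Y_j$, the density of $Q_t$ with respect to $Q$ is $e^{\ell_j}$.

For $1\le j\le J$ and $k_0+j\le k\le N/64$, let $B_{j,k}$ be the set of paths for which $u(f_{t_j})-u(f_{t_{j-1}})$ is not $k$-regular on the uncorrupted sample. Given the sample, membership in $B_{j,k}$ is determined by $Y_1,\dots,Y_j$ and does not involve $t$. By Lemma \ref{lem:mom} and Fubini's theorem, $\E Q(B_{j,k})\le e^{-4k}$. By Markov's inequality, the sample satisfies
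\begin{equation}\label{eq:Q}
Q(B_{j,k})\le e^{-2k}\qquad\text{for all such }j,k,
\end{equation}
except with probability at most $\sum_{j\ge1}\sum_{k\ge k_0+j}e^{-2k}\le e^{-2k_0}\le\delta$.

Fix a sample satisfying \eqref{eq:Q}, a modification of at most $\eta N$ of its points, and $t\in T$. Since $\ell_j\le k_j$,
\[
Q_t\big(B_{j,k}\cap\{k_j=k\}\big)\le e^kQ(B_{j,k})\le e^{-k}.
\]
Sum over $j$ and $k$. With $Q_t$-probability at least $1-e^{-k_0}\ge7/8$, the $j$-th link is $k_j$-regular for every $j\le j^*$. On that event, since $\eta N\le k_j$, Lemma \ref{lem:mom} and \eqref{eq:lip} give
\[
|\Phi(t)-\E u(f_t)|\le92\Lambda R(F)\sum_{j=1}^{j^*}(e_{j-1}+e_j)\sqrt{\frac{k_j}N}+2\Lambda R(F)e_{j^*}.
\]
If $j^*<J$ then $k_{j^*+1}>N/64$, and so $e_{j^*}\le8e_{j^*}\sqrt{k_{j^*+1}/N}$. Thus, whether or not $j^*=J$, the right-hand side is at most $92\Lambda R(F)W/\sqrt N$. By Markov's inequality, $W\le8\E W$ with $Q_t$-probability at least $7/8$. Lemma \ref{lem:length} and the choice of $k_0$ complete the proof. \qed

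\begin{remark}\label{rem:fixed}
The event \eqref{eq:Q} does not depend on $t$. On it, by Hoeffding's inequality, the median of $m$ independent runs is within $\mathcal E$ of $\E u(f_t)$ with probability at least $1-e^{-m/8}$, even if $t$ was chosen after seeing the data.

One can also fix the Gaussian vectors once and for all. Round $t$ to the nearest point of the lattice $d_T(dN)^{-1/2}\mathbb Z^d$ and apply $\Pi$. This moves $t$ by at most $d_T/\sqrt N$, and a volume comparison shows that there are at most $(c\sqrt N)^d$ outcomes. Take the median of $m=\lceil c(d\log N+\log(2/\delta))\rceil$ runs at the rounded point, using Gaussian vectors drawn independently of the corrupted sample. By the union bound and \eqref{eq:lip}, with probability at least $1-2\delta$ the error is at most $2\mathcal E$ simultaneously for all $t\in T$. Each value of this estimator costs $O(m\log N)$ calls to $\Pi$, and for linear functionals another $O(mNd\log N)$ arithmetic operations.
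\end{remark}

\end{document}
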